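\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem*{teo*}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Classification of higher order parallel immersions]
{A classification theorem for higher order parallel immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\frenchspacing

\begin{abstract}
We classify the isometric immersions into space forms whose second fundamental
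form has vanishing $k$-th covariant derivative, for every $k$, dimension and
codimension. They are exactly the local products of a parallel immersion, of
polynomial spirals, and of Hopf cylinders over polynomial spirals in round
$3$-spheres.
\end{abstract}

\maketitle

\section{Introduction}

An isometric immersion with second fundamental form $\alpha$ is parallel if
$\nabla\alpha=0$. In space forms these immersions are completely known, by work
of Ferus \cite{F} for Euclidean space and the sphere, and of Takeuchi \cite{Tak}
and Backes and Reckziegel \cite{BR} for hyperbolic space. The weaker equation
$\nabla^k\alpha=0$ defines the {\it $k$-parallel} immersions. It has two
well-known families of non-parallel solutions. One consists of the curves whose
curvature vector is polynomial in the arc length. The other consists of the
preimages of such curves under the Hopf fibration $S^3\to S^2$.

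Dillen determined the $k$-parallel hypersurfaces of space forms
\cite{D1,D2,D3}, and both families appear in his list; see also
\cite[Section 4]{VdV}. In higher codimension Lumiste obtained classifications for
small $k$ or small dimension \cite{L1,L2,L3}. Surveys can be found in
\cite{Lbook,Chen}. The most general result known to us is due to Kath and Nagy
\cite{KN}: locally, a $k$-parallel immersion into a space form is the product of a
parallel immersion and a flat $k$-parallel one with flat normal bundle. Their
theorem leaves the second factor undetermined. In Euclidean space Lumiste's
polynomial map method \cite{L3} describes this factor by a system of quadratic
equations for a polynomial map. The hyperbolic case is raised as an open problem
in \cite{KN}.

In this paper we solve the system, for all values of the ambient curvature at
once. It turns out that the two known families generate everything.

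\begin{teo*}
An isometric immersion into a simply connected space form is $k$-parallel if and
only if it is locally the product of a parallel immersion, of polynomial spirals
and of polynomial Hopf cylinders, the spirals and cylinders having degree at most
$k-1$.
\end{teo*}

The precise statement is Theorem \ref{main}, which also gives uniqueness of the
splitting and a global version. The factors are described in Definitions
\ref{spiral} and \ref{hopf}.

The proof starts from the theorem of Kath and Nagy. On the flat factor $\alpha$ is
the Hessian of a vector valued polynomial $\phi$, a description found in
\cite{L3,Mok}. We single out a coordinate $t$ by maximising the length of the top
degree part of $\phi$ on the unit sphere, a device familiar for cubic forms from
\cite{Ej}. Expanding the Gauss, Codazzi and Ricci equations at $t=\infty$ shows
that the slopes of the level sets of one component of $\phi_t$ satisfy the
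inviscid Burgers equation to high order. A truncated form of Lagrange's
inversion formula then gives the leading terms of all transversal derivatives of
$\phi_t$. The decisive step is a second expansion, in a transversal coordinate
$y$. The two expansions are compatible only if the $t$-axis or the $(t,y)$-plane
splits off. For surfaces in $S^3$ the problem amounts to finding the polynomials
in two variables with constant Hessian determinant, which was done by Dillen
\cite{D4}.

Together with \cite{F,Tak,BR}, the theorem completes the classification of
$k$-parallel immersions into space forms. In particular, in dimension at least
three all indecomposable examples are parallel, and an indecomposable
non-parallel surface lies in a round $3$-sphere whatever its codimension. As a
by-product we find the polynomial solutions of the associativity equations for a
positive definite metric.

\section{Structure results}

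Let $M^n(c)$ be the complete simply connected space of constant curvature $c$. We
view it as a sphere, a hyperplane or a hyperboloid in $\R^{n+1}$, with the
Lorentzian scalar product when $c<0$. An isometric immersion
$f:(M,g)\to M^n(c)$ is {\it $k$-parallel}, $k\geq1$, if $\nabla^k\alpha=0$, where
$\nabla$ is formed from the Levi-Civita connection and the normal connection. As
a map into $\R^{n+1}$ it has second fundamental form
$\tilde\alpha=\nabla df=\alpha-c\,g\otimes f$, and
$\nabla^j\tilde\alpha=\nabla^j\alpha$ for $j\geq1$.

\begin{defi}\label{product}
Let $M=M_0\times\dots\times M_q$ be a Riemannian product of connected manifolds
with base point $o$, and let $f_i:M_i\to M^n(c)$ be the restriction of $f$ to the
$i$-th slice through $o$. We call $f$ the product of the $f_i$ if
$$f(x_0,\dots,x_q)-f(o)=\sum_i\bigl(f_i(x_i)-f(o)\bigr).$$
\end{defi}

The following facts are standard.

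\begin{lema}\label{prod}
In the situation of Definition \ref{product}:
\begin{itemize}
\item[(i)] $f$ is a product if and only if $\alpha(TM_i,TM_l)=0$ for $i\neq l$;
\item[(ii)] in that case $\nabla^j\alpha=\sum_i\nabla^j\alpha_i$ for $j\geq1$,
where $\alpha_i$ is the second fundamental form of $f_i$. In particular $f$ is
$k$-parallel if and only if all the $f_i$ are.
\end{itemize}
\end{lema}

\begin{proof}
(i) Both conditions say that the mixed second derivatives of $f$ vanish.

(ii) The linear spans $U_i\subseteq\R^{n+1}$ of the images of the $df_i$ are
mutually orthogonal. We have $\tilde\alpha=\sum\tilde\alpha_i$, with
$\tilde\alpha_i$ taking values in $U_i$. A $U_i$-valued normal field of $f_i$,
pulled back to $M$, is normal to $f$. Its derivatives lie in $U_i$, so they have
the same tangential part for $f$ as for $f_i$. Its normal derivatives for $f$ and
$f_i$ therefore agree and are again $U_i$-valued. Now use induction on $j$.
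\end{proof}

By (i) and the theorems of Moore \cite{Moore} and Molzan \cite{Mol}, this is the
notion of product used in \cite{No,KN}. There the factors are regarded as maps
into totally umbilical submanifolds with parallel mean curvature. They agree with
ours up to translations of $\R^{n+1}$, and the difference affects neither
$k$-parallelism nor flatness of the normal bundle. We shall use the main theorem
of \cite{KN}.

\begin{teo}[Kath--Nagy]\label{KN}
Locally, every $k$-parallel immersion $f:M\to M^n(c)$ is a product of two factors,
one parallel, the other $k$-parallel with flat metric and flat normal bundle. This
holds globally if $M$ is complete and simply connected.
\end{teo}

We next describe the building blocks.

\begin{defi}\label{spiral}
A polynomial spiral is a unit speed curve in $M^n(c)$ whose curvature vector,
written in a parallel frame of the normal bundle, is a vector valued polynomial
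$\eta(t)$ in the arc length. Its degree is that of $\eta$.
\end{defi}

Every polynomial $\eta:\R\to\R^{n-1}$ occurs, and it determines the curve up to
congruence.

Now let $a>0$ and let $\kappa$ be a real polynomial. Let
$\gamma:\R\to\mathbb C^2$ solve $\gamma''=\mathrm i\kappa\gamma'-a^2\gamma$, with
$(a\gamma,\gamma')$ a unitary basis at $t=0$ and hence for all $t$. The map
\begin{equation}\label{cyl}
(t,y)\longmapsto e^{\mathrm iay}\gamma(t)
\end{equation}
immerses the Euclidean plane isometrically in the sphere $S^3_a$ of radius $1/a$.
It parametrises the Hopf preimage of a curve with geodesic curvature $\kappa$ in
the $2$-sphere of curvature $4a^2$, compare \cite{P}. A unit normal is
$\nu=\mathrm ie^{\mathrm iay}\gamma'$, and the second fundamental form is
$(\kappa\,dt^2+2a\,dt\,dy)\nu$.

\begin{defi}\label{hopf}
A polynomial Hopf cylinder in $M^n(c)$ is an open part of the composition of
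\eqref{cyl} with a totally umbilical isometric embedding $S^3_a\to M^n(c)$. Its
degree is that of $\kappa$.
\end{defi}

Such an embedding exists if $a^2=c$ and $n\geq3$, or if $a^2>c$ and $n\geq4$. The
resulting surface has flat normal bundle, and
\begin{equation}\label{H}
\begin{gathered}
\alpha=(dt^2+dy^2)\,\zeta+\bigl(\kappa(t)\,dt^2+2a\,dt\,dy\bigr)\,\nu,\\
|\nu|=1,\qquad \zeta\perp\nu,\qquad |\zeta|^2=a^2-c,
\end{gathered}
\end{equation}
with parallel normal fields $\zeta,\nu$. Conversely, an isometric immersion of a
Euclidean rectangle with these properties is a polynomial Hopf cylinder, by the
uniqueness part of the fundamental theorem of submanifolds. A polynomial spiral
or Hopf cylinder is $k$-parallel exactly when its degree is at most $k-1$.

We can now state our result.

\begin{teo}\label{main}
An isometric immersion $f:(M,g)\to M^n(c)$ is $k$-parallel if and only if it is
locally a product of immersions $f_0,f_1,\dots,f_q$, $q\geq0$, where
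\begin{itemize}
\item[(i)] $f_0$ is parallel, its domain being possibly a point;
\item[(ii)] each of $f_1,\dots,f_q$ is a polynomial spiral or a polynomial Hopf
cylinder of degree at least $1$ and at most $k-1$.
\end{itemize}
The corresponding splitting of $TM$ is unique up to the order of the factors. If
$M$ is complete and simply connected, then $f$ is globally such a product.
\end{teo}

Most of the proof concerns polynomials. Let $V,W$ be finite dimensional Euclidean
vector spaces, let $(v_l)$ be an orthonormal basis of $V$, and fix $c\in\R$. We
call a polynomial map $\phi:V\to W$ a {\it solution} if $\alpha=\Hess\phi$
satisfies
\begin{multline}\label{G}
\la\alpha(X,X'),\alpha(Y,Y')\ra-\la\alpha(X,Y'),\alpha(Y,X')\ra\\
=-c\bigl(\la X,X'\ra\la Y,Y'\ra-\la X,Y'\ra\la Y,X'\ra\bigr)
\end{multline}
and, in $\Lambda^2W$,
\begin{equation}\label{R}
\sum_l\alpha(X,v_l)\wedge\alpha(v_l,Y)=0
\end{equation}
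for all $X,X',Y,Y'\in V$. These are the Gauss and Ricci equations of a flat
submanifold of $M^n(c)$ with flat normal bundle. The second says that the
symmetric operators $\la\alpha,\xi\ra$, $\xi\in W$, commute at each point. We
write $\phi_X$ or $\phi_t$ for the derivative along a vector $X$ or a coordinate
$t$. The symbol $O(t^s)$ stands for an expression containing no power of $t$
higher than $t^s$. In particular, a polynomial which is $O(t^{-1})$ is zero.

\begin{teo}\label{alg}
Let $\phi$ be a solution. There is an orthogonal splitting
$V=V_0\oplus\dots\oplus V_q$ such that $\alpha=\alpha_0+\dots+\alpha_q$, where
$\alpha_i$ is pulled back from $V_i$, $\alpha_0$ is constant, and for each
$i\geq1$ one of the following holds in orthonormal coordinates on $V_i$:
\begin{itemize}
\item[(a)] $\dim V_i=1$ and $\alpha_i=\eta(t)\,dt^2$ with $\eta$ a non-constant
polynomial;
\item[(b)] $\dim V_i=2$ and $\alpha_i$ is given by \eqref{H}, with
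$\zeta,\nu\in W$, $a>0$ and $\kappa$ a non-constant polynomial.
\end{itemize}
\end{teo}

We prepare the proof with two lemmas on leading terms.

\begin{lema}\label{vertex}
Let $y$ be one of a system of orthonormal coordinates on $V$. If a solution $\phi$
has degree $D\geq2$ in $y$, then the coefficient of $y^D$ is a constant vector.
\end{lema}

\begin{proof}
Call the coefficient $H$ and let $X\perp\pa_y$. The coefficient of $y^{2D-2}$ in
$\la\phi_{yy},\phi_{XX}\ra-|\phi_{yX}|^2=-c|X|^2$ gives
$(D-1)\la H,H_{XX}\ra=D|H_X|^2$. If $H$ had degree $e\geq1$ on some line with
direction $X$, the leading coefficients on that line would give
$(D-1)e(e-1)=De^2$. This is impossible.
\end{proof}

\begin{lema}\label{top}
Let $\phi$ be a solution of total degree $d\geq3$. There are orthonormal
coordinates $(t,x)=(t,x_1,\dots,x_{m-1})$ on $V$, a unit vector $\nu\in W$, a number
$\lambda>0$ and polynomials $\psi_0,\chi$ such that
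\begin{equation}\label{topform}
\phi=\lambda t^d\nu+\psi_0(x)+\chi(t,x),\qquad \deg\chi\leq d-1.
\end{equation}
\end{lema}

\begin{proof}
The homogeneous part $\psi$ of degree $d$ of $\phi$ is a solution with $c=0$. Let
$v$ maximise $|\psi|$ on the unit sphere, and write $\psi(v)=\lambda\nu$ with
$|\nu|=1$ and $\lambda>0$. For a unit vector $X\perp v$ we have
$|\psi(v+sX)|^2\leq\lambda^2(1+s^2)^d$. Expanding to second order in $s$ gives
$$\la\psi_X(v),\nu\ra=0,\qquad
\la\psi_{XX}(v),\nu\ra\leq d\lambda<d(d-1)\lambda .$$
By Euler's identity $\psi_{vv}(v)=d(d-1)\lambda\nu$ and
$\psi_{vX}(v)=(d-1)\psi_X(v)$. So $v$ is an eigenvector of
$\la\Hess\psi(v),\nu\ra$ for a simple eigenvalue. By \eqref{R} it is an
eigenvector of every $\la\Hess\psi(v),\xi\ra$, and hence $\psi_X(v)=0$. In
coordinates with $\pa_t=v$ this means
$$\psi=\lambda t^d\nu+\sum_{e=0}^{d-2}t^e\psi_e(x),$$
with $\psi_e$ homogeneous of degree $d-e\geq2$.

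Suppose that $h=\psi_e\neq0$ for some $e\geq1$, and take $e$ maximal. Let
$X,Y\perp v$. The coefficient of $t^{d+e-2}$ in
$\la\psi_{tt},\psi_{XY}\ra=\la\psi_{tX},\psi_{tY}\ra$ gives
$\la\nu,h_{XY}\ra=0$. Thus $h\perp\nu$ by homogeneity. The coefficient of
$t^{d+e-3}$ in \eqref{R} for the pair $(v,X)$ gives
$$d(d-1)\lambda\,\nu\wedge h_X+\delta_{e,d-2}\sum_ih_{x_i}\wedge h_{x_iX}=0.$$
The sum lies in $\Lambda^2(\nu^\perp)$, so $\nu\wedge h_X=0$ and then $h_X=0$.
Hence $h=0$, a contradiction.
\end{proof}

Until the proof of Theorem \ref{alg} we fix a solution of the form
\eqref{topform} with $d\geq3$, and put
$$F=\phi_t,\qquad u=\la F,\nu\ra,\qquad \pa_i=\pa/\pa x_i.$$
We compute in the ring $\R[x]((t^{-1}))$ of formal Laurent series in $t^{-1}$ with
coefficients polynomial in $x$. Being multilinear, \eqref{G} and \eqref{R} hold
for vector fields with coefficients in this ring. By \eqref{topform},
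\begin{equation}\label{orders}
F_t=d(d-1)\lambda\,t^{d-2}\nu+O(t^{d-3}),\qquad \pa_i\pa_j\phi=O(t^{d-3}),
\end{equation}
and $\pa_iF$ has total degree at most $d-3$. Therefore $u_t$ is invertible, and
$$p_i:=\frac{\pa_iu}{u_t}=\tau_it^{-1}+O(t^{-2})$$
with {\it constants} $\tau_i$. Define
$$X_i=\pa_i-p_i\pa_t,\qquad \eps_i=\alpha(\pa_t,X_i)=\pa_iF-p_iF_t,\qquad
\beta_{ij}=\alpha(X_i,X_j).$$
Then $\eps_i\perp\nu$, and both $\eps_i$ and $\beta_{ij}$ are $O(t^{d-3})$. These
bounds can be improved considerably.

\begin{pro}\label{burgers}
We have $\eps_i=O(t^{-1})$ and $X_jp_i=O(t^{-d})$ for all $i,j$.
\end{pro}

\begin{proof}
Let $s$ be the least non-negative integer such that all $\beta_{ij}$ are
$O(t^s)$. Then $s\leq d-3$. Since $\alpha(\pa_t,\pa_j)=p_jF_t+\eps_j$ and
$\alpha(\pa_j,X_i)=\beta_{ij}+p_j\eps_i$, equation \eqref{R} for $(\pa_t,X_i)$
reads
\begin{equation}\label{R1}
F_t\wedge\Bigl(\eps_i+\sum_jp_j(\beta_{ij}+p_j\eps_i)\Bigr)
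+\sum_j\eps_j\wedge(\beta_{ij}+p_j\eps_i)=0.
\end{equation}
Suppose that all $\eps_i$ are $O(t^e)$ for some $e\geq s$. Only $F_t\wedge\eps_i$
contributes to the coefficient of $t^{d+e-2}$ in \eqref{R1}. So the coefficient of
$t^e$ in $\eps_i$ is a multiple of $\nu$, and it vanishes because
$\eps_i\perp\nu$. It follows that $\eps_i=O(t^{s-1})$.

Let $\hat\eps_i$ be the coefficient of $t^{s-1}$ in $\eps_i$, and
$\hat\beta_{ij}$ that of $t^s$ in $\beta_{ij}$. Equation \eqref{G} gives
$$\la F_t,\beta_{ij}\ra=\la\eps_i,\eps_j\ra-c\,\delta_{ij}.$$
Its coefficient of $t^{d+s-2}$ shows that $\hat\beta_{ij}\perp\nu$. The
coefficient of $t^{d+s-3}$ in \eqref{R1} gives
$\nu\wedge(\hat\eps_i+\sum_l\tau_l\hat\beta_{il})=0$. Hence
\begin{equation}\label{hat}
\hat\eps_i=-\sum_l\tau_l\hat\beta_{il}.
\end{equation}

Next, the symmetry of the third derivative of $\phi$, evaluated on
$\pa_t,X_i,X_j$, yields
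\begin{equation}\label{C}
\pa_t\beta_{ij}=X_j\eps_i+(X_jp_i)F_t-(\pa_tp_i)\eps_j-(\pa_tp_j)\eps_i.
\end{equation}
The $\nu$-component of \eqref{C} is
$(X_jp_i)u_t=\pa_t\la\beta_{ij},\nu\ra=O(t^{s-2})$. Thus $X_jp_i=O(t^{s-d})$. The
coefficient of $t^{s-1}$ in \eqref{C}, together with \eqref{hat}, now gives
$$s\,\hat\beta_{ij}=\pa_j\hat\eps_i=-\sum_l\tau_l\,\pa_j\hat\beta_{il}.$$
If $s\geq1$, the polynomials $\hat\beta_{ij}(x)$ are not all zero, and this
identity fails for one of highest degree. So $s=0$, and both assertions follow.
\end{proof}

\begin{pro}\label{shape}
Suppose that $F$ depends on $x$. There are an integer $w$ with $2\leq w\leq d-1$
and orthonormal coordinates $(y,z_1,\dots,z_{m-2})$ on $\pa_t^\perp$ with the
following properties. Write $d-1=Nw+r$ with $0\leq r<w$, so that $N\geq1$. Then
$$F=y^NA(t)+y^{N-1}B(t,z)+y^{N-2}C(t,z)+O(y^{N-3}),$$
where $C=0$ if $N=1$, and
\begin{itemize}
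\item[(i)] $A=at^r\nu+O(t^{r-1})$ and $B=bt^{r+w}\nu+O(t^{r+w-1})$ with non-zero
real numbers $a,b$;
\item[(ii)] $B_z=O(t^{r-1})$ and $C_z=O(t^{r+w-1})$, where $z$ is any of the $z_i$.
\end{itemize}
\end{pro}

\begin{proof}
We first show that, for $l\geq1$,
\begin{equation}\label{lagrange}
\pa_{i_1}\cdots\pa_{i_l}F
=\pa_t^{\,l-1}\bigl(p_{i_1}\cdots p_{i_l}F_t\bigr)+O(t^{-1}).
\end{equation}
For $l=1$ this is the estimate on $\eps_i$. If $Q$ is a product of some of the
$p_i$, Proposition \ref{burgers} gives $\pa_jQ=p_jQ_t+O(t^{-d})$. Therefore
$$\pa_j(QF_t)=p_jQ_tF_t+Q\,\pa_t(p_jF_t+\eps_j)+O(t^{-2})
=\pa_t(p_jQF_t)+O(t^{-2}),$$
and \eqref{lagrange} follows by induction.

If all $p_i$ vanished, the polynomials $\pa_iF$ would be $O(t^{-1})$, hence zero.
So there is a largest integer $w$ such that all $p_i$ are $O(t^{1-w})$. We have
$w\geq2$, and $w\leq d-1$ because each $p_iu_t$ is a polynomial. Moreover
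$\pa_jp_i=p_j\pa_tp_i+O(t^{-d})=O(t^{-w})$, so the coefficients of $t^{1-w}$ in
the $p_i$ are constant. After an orthogonal change of the coordinates $x$ we may
assume that
$$p_1=\tau t^{1-w}+O(t^{-w}),\quad \tau\in\R\setminus\{0\},\qquad
p_i=O(t^{-w})\quad(i\geq2).$$
Put $y=x_1$ and $z_i=x_{i+1}$.

The leading term of $p_1^lF_t$ is a non-zero constant multiple of
$t^{(d-1-lw)+(l-1)}\nu$. For $1\leq l\leq N$ it survives $l-1$ differentiations in
$t$. By \eqref{lagrange}, the leading term in $t$ of $\pa_y^lF$ is then a non-zero
constant multiple of $t^{d-1-lw}\nu$. The same is true for $l=0$ by
\eqref{topform}. For $l>N$ we get $\pa_y^lF=O(t^{-1})$, so $\pa_y^lF=0$. Finally,
\eqref{lagrange} gives
$$\pa_z\pa_y^lF=O(t^{d-2-(l+1)w})+O(t^{-1})\qquad(l\geq0).$$
For $l=N$ this shows that $A$ is independent of $z$. The other claims follow by
putting $y=0$ in these formulas for $l=N,N-1,N-2$.
\end{proof}

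So far we have expanded in $t$. We now compare coefficients in $y$ first, and
only afterwards in $t$.

\begin{pro}\label{key}
In the situation of Proposition \ref{shape} we have $N=1$ and $r=0$, and
$\phi_{yy}$ is constant.
\end{pro}

\begin{proof}
Equations \eqref{G} and \eqref{R} for $\pa_t,\pa_y$ are
\begin{gather}
\la F_t,\phi_{yy}\ra=|F_y|^2-c,\label{G2}\\
F_y\wedge(\phi_{yy}-F_t)+\sum_zF_z\wedge\phi_{yz}=0.\label{R2}
\end{gather}
Let $D\geq N$ be the degree of $\phi$ in $y$. If $D=1$, then $N=1$ and
$\phi_{yy}=0$. In this case \eqref{G2} gives $|A|^2=c$, so $r=0$ and we are done.

Assume $D\geq2$. By Lemma \ref{vertex},
$$\phi=\frac{\sigma}{D}\,y^D\xi+y^{D-1}h(t,z)+O(y^{D-2})$$
with a constant $\sigma>0$ and a constant unit vector $\xi$. Hence $D\geq N+1$. We
have $h_t=A(t)$ if $D=N+1$, and $h_t=0$ otherwise. In both cases $h_z$ is
independent of $t$. The expansions to be inserted in \eqref{G2} and \eqref{R2} are
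\begin{align*}
F_t&=y^NA'+y^{N-1}B_t+y^{N-2}C_t+O(y^{N-3}),\\
F_y&=Ny^{N-1}A+(N-1)y^{N-2}B+O(y^{N-3}),\\
F_z&=y^{N-1}B_z+y^{N-2}C_z+O(y^{N-3}),\\
\phi_{yy}&=(D-1)\sigma y^{D-2}\xi+(D-1)(D-2)y^{D-3}h+O(y^{D-4}),\\
\phi_{yz}&=(D-1)y^{D-2}h_z+O(y^{D-3}).
\end{align*}
We abbreviate $U^\nu=\la U,\nu\ra$ and $U^\xi=\la U,\xi\ra$.

\smallskip
{\it Step 1: $A^\xi$ is constant and $\xi\perp\nu$.} As $D+N-2>2N-2$, the
coefficient of $y^{D+N-2}$ in \eqref{G2} gives $(A^\xi)'=0$. If $r\geq1$, the
leading term of $A$ shows that $\xi\perp\nu$. If $r=0$, then $A$ is constant, and
the coefficient of $y^{D+N-3}$ in \eqref{G2} shows that $B_t^\xi$ is constant.
Since $B_t=wbt^{w-1}\nu+O(t^{w-2})$ and $w\geq2$, we again get $\xi\perp\nu$.

The $\nu\wedge\xi$-component of \eqref{R2} is
\begin{equation}\label{R3}
F_y^\nu\,(\phi_{yy}-F_t)^\xi-F_y^\xi\,(\phi_{yy}-F_t)^\nu=Z,
\end{equation}
where $Z=\sum_z(F_z^\xi\phi_{yz}^\nu-F_z^\nu\phi_{yz}^\xi)$. By Proposition
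\ref{shape}, (ii), the coefficient of $y^{D+N-3}$ in $Z$ is $O(t^{r-1})$. If $r=0$,
then $B_z=0$ and the coefficient of $y^{D+N-4}$ in $Z$ is $O(t^{w-1})$.

\smallskip
{\it Step 2: $D=N+1$.} Suppose that $D\geq N+2$. By Step 1 we have
$F_t^\xi=O(y^{N-1})$ and $\phi_{yy}^\nu=O(y^{D-3})$. The coefficient of
$y^{D+N-3}$ in \eqref{R3} therefore gives
$$N(D-1)\sigma A^\nu+\delta_{D,N+2}\,NA^\xi(A^\nu)'=O(t^{r-1}).$$
This is impossible, because $A^\nu$ has degree $r$ and $A^\xi$ is constant.

\smallskip
{\it Step 3: $r=0$.} Now that $D=N+1$, the coefficient of $y^{2N-1}$ in \eqref{R2}
gives $A\wedge A'=0$. So $A$ has constant direction, necessarily that of $\nu$,
and $A^\xi=0$. The coefficients of $y^{2N-2}$ in \eqref{G2} and \eqref{R3} give
\begin{gather}
N\sigma B_t^\xi+N(N-1)\la A',h\ra=N^2|A|^2-c\,\delta_{N,1},\label{E1}\\
NA^\nu(N\sigma-B_t^\xi)+(N-1)B^\xi(A^\nu)'=O(t^{r-1}).\label{E2}
\end{gather}
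Suppose that $r\geq1$. Since $h=\frac a{r+1}t^{r+1}\nu+O(t^r)$, equation
\eqref{E1} yields
$$B^\xi=b_1t^{2r+1}+O(t^{2r}),\qquad
b_1=\frac{a^2(N+r)}{\sigma(r+1)(2r+1)}\neq0.$$
The coefficient of $t^{3r}$ on the left of \eqref{E2} is then
$-ab_1(Nr+N+r)\neq0$, a contradiction.

\smallskip
{\it Step 4: $N=1$.} Suppose that $N\geq2$. As $r=0$, we have $A=a\nu$ and
$h=at\nu+h(0,z)$. Equations \eqref{E2} and \eqref{E1} become
$$B_t^\xi=N\sigma,\qquad a^2=\sigma^2.$$
In particular the term of order $y^{N-1}$ in $(\phi_{yy}-F_t)^\xi$ vanishes. The
coefficients of $y^{2N-3}$ in \eqref{G2} and \eqref{R3} give
\begin{gather*}
\sigma C_t^\xi+(N-1)\la B_t,h\ra=2(N-1)aB^\nu,\\
Na\bigl(N(N-1)h^\xi-C_t^\xi\bigr)+(N-1)B^\xi B_t^\nu=O(t^{w-1}).
\end{gather*}
Here $h^\xi$ is independent of $t$. Let $\theta$ be the coefficient of $t^w$ in
$C_t^\xi$. Taking the coefficient of $t^w$ in both equations, we find
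$$\sigma\theta=(N-1)(2-w)ab,\qquad a\theta=(N-1)w\sigma b.$$
Since $b\neq0$, it follows that $(2-w)a^2=w\sigma^2$. Hence $w=1$, whereas
$w\geq2$.

Thus $N=1$ and $D=2$, so that $\phi_{yy}=\sigma\xi$ is constant.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{alg}]
We use induction on $\dim V$. If $\deg\phi\leq2$, take $V_0=V$. Otherwise it is
enough to find a subspace $V_1$ with $\alpha(V_1,V_1^\perp)=0$ on which $\alpha$
is of type (a) or (b). Indeed, $\phi$ is then the sum of a polynomial on $V_1$ and
a polynomial on $V_1^\perp$, and the latter is again a solution.

Choose coordinates as in Lemma \ref{top}. If $F$ depends only on $t$, then
$V_1=\R\pa_t$ splits off. It is of type (a), with $\eta=F_t$ of degree
$d-2\geq1$.

If $F$ depends on $x$, Propositions \ref{shape} and \ref{key} give
$$F=ay\nu+B(t),\qquad \phi_{yy}=\zeta\in W.$$
After changing the sign of $y$ we may assume that $a>0$. We have $\phi_{tz}=0$.
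Equation \eqref{R} for $(\pa_t,\pa_z)$ reduces to $\nu\wedge\phi_{yz}=0$, while
\eqref{G} gives $\la F_t,\phi_{yz}\ra=0$. As $\la F_t,\nu\ra$ is a non-zero
polynomial, $\phi_{yz}=0$. So the $(t,y)$-plane splits off. By \eqref{R2} we have
$\phi_{tt}=\zeta+\kappa(t)\nu$, and $\deg\kappa=d-2\geq1$ by \eqref{orders}.
Finally \eqref{G2} reads $|\zeta|^2+\kappa(t)\la\nu,\zeta\ra=a^2-c$. Hence
$\zeta\perp\nu$ and $|\zeta|^2=a^2-c$, so the plane is of type (b).
\end{proof}

\begin{coro}
Let $\Phi$ be a real polynomial on a Euclidean space $V$ satisfying the
associativity equations, that is, the operators $\Hess\Phi_X$, $X\in V$, commute
at each point. In suitable orthonormal coordinates, and up to terms of degree at
most two, $\Phi$ is a sum of polynomials in disjoint sets of variables. Each of
them is a cubic form, a polynomial $P(t)$ in one variable, or of the form
$P(t)+a(t^2y/2+y^3/6)$.
\end{coro}

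\begin{proof}
As observed by Mokhov \cite{Mok}, $\phi=\grad\Phi$ is a solution with $W=V$ and
$c=0$. Apply Theorem \ref{alg}. By the symmetry of third derivatives, $\alpha_i$
takes values in $V_i$. In case (b),
$a\la\nu,\pa_t\ra=\Phi_{tty}=\la\zeta+\kappa(t)\nu,\pa_y\ra$. This forces
$\nu=\pm\pa_t$ and $\zeta=\pm a\pa_y$, with the same sign.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Products of the stated form are $k$-parallel by Lemma \ref{prod}, (ii).

Conversely, let $f$ be $k$-parallel. Products can be regrouped, and a product of
parallel immersions is parallel. By Theorem \ref{KN} we may therefore assume that
$M$ and the normal bundle are flat. Identify $M$ locally with a convex open subset
of a Euclidean space $V$, and trivialise the normal bundle by parallel transport,
with fibre $W$. Then $\nabla^k\alpha=0$ says that $\alpha$ is polynomial of degree
at most $k-1$. By the Codazzi equation its derivative is totally symmetric, so
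$\alpha=\Hess\phi$ for a polynomial $\phi:V\to W$. Equations \eqref{G} and
\eqref{R} hold on an open set, hence on all of $V$.

By Theorem \ref{alg} and Lemma \ref{prod}, (i), $f$ is locally the product of its
restrictions $f_i$ to slices parallel to the $V_i$. These slices are totally
geodesic in $M$, so $f_i$ has second fundamental form $\alpha_i$. All shape
operators preserve $V_i$, and $\alpha(V_i,V_i^\perp)=0$. Hence the constant
vectors of $W\oplus V_i^\perp$ are parallel normal fields of $f_i$. It follows that
$f_0$ is parallel, and that $f_i$ is a polynomial spiral in case (a) and a
polynomial Hopf cylinder in case (b). The degrees lie between $1$ and $k-1$.

If $M$ is complete and simply connected, the splitting in Theorem \ref{KN} is
global and its flat factor is the whole of $V$. The argument above is then global
as well.

It remains to prove uniqueness. For any product as in the theorem, Lemma
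\ref{prod}, (ii) gives
$$\nabla\alpha=\sum_{i=1}^q dt_i^3\otimes\omega_i .$$
Here $t_i$ is the coordinate $t$ of the $i$-th factor, and $\omega_i$ is $\eta'$ or
$\kappa'\nu$. Consider a point of the dense open set on which no $\omega_i$
vanishes. There the kernel of the bilinear map $\nabla_X\alpha$ is the
intersection of those $\ker dt_i$ for which $dt_i(X)\neq0$. The hyperplanes
$\ker dt_i$ are thus exactly the hyperplanes occurring as such kernels, and so $f$
determines the lines $\R\pa_{t_i}$. Since $a\neq0$ in \eqref{H}, $TM_i$ is the
smallest subspace containing $\pa_{t_i}$ which is invariant under all shape
operators. Finally $TM_0$ is the orthogonal complement of the other factors. By
continuity the splitting is determined everywhere.
\end{proof}

By the uniqueness statement, a polynomial Hopf cylinder of positive degree is
nowhere a product of two curves. So the list of factors cannot be shortened, and
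we obtain

\begin{coro}
Suppose that a $k$-parallel immersion into $M^n(c)$ is not a non-trivial product
on any neighbourhood of a given point. Near that point it is then parallel, a
polynomial spiral or a polynomial Hopf cylinder. In dimension at least three it
is parallel there.
\end{coro}

\begin{rmk}
For $c<0$ the products in Theorem \ref{main} can be made explicit by means of the
spaces $U_i$ from the proof of Lemma \ref{prod}; compare \cite{No}. If some $U_i$
is degenerate, its null line is orthogonal to all the $U_l$, and the image lies in
a horosphere. If all $U_i$ are spacelike, it lies in a round sphere. In both cases
$f$ is an ordinary Euclidean product. Otherwise exactly one $U_i$ is Lorentzian.
The corresponding factor then lies in a hyperbolic space and each of the others
in a round sphere, and $f$ is their Cartesian product. Taking $f_0$ flat with flat
normal bundle gives the description, asked for in \cite{KN}, of the flat and
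normally flat $k$-parallel immersions into hyperbolic space.
\end{rmk}

\end{document}
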